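# Extreme Events in the Strongly Driven Higgs Oscillator: Mechanism, Limit Statistics and Forecast Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos and extreme events in the damped, driven Higgs oscillator have so far been known from simulations. We prove that both occur for all positive values of the curvature, damping and frequencies, once the driving amplitude $f$ is large enough. The events can exceed the mean peak by any prescribed number of standard deviations, and they are caused by a delayed response to the reversal of the force. For random initial conditions, the rescaled peaks converge as $f\to\infty$ to a Markov chain. For strong damping this chain has a parameter-free limit, with tail exponent $5(7+\sqrt{97})/9\approx9.36$ and Poisson occurrence of high peaks. Finally, we give an asymptotically exact forecast whose lead time spans order $f^{7/15}$ oscillations, and show that stroboscopic data of fixed resolution cannot provide it one half-cycle earlier.

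> In a suitable angle variable, a strongly driven Higgs oscillator is a particle bouncing between two walls. The force presses it against one wall and then reverses. Since the force vanishes at the walls, the particle may linger while the reversed force grows. The later it leaves, the more energy it gains. We turn this picture into theorems on the size, frequency and predictability of extreme events.

## I. INTRODUCTION

The Higgs oscillator describes harmonic motion on a sphere, viewed in gnomonic projection [1], and its one-dimensional version is exactly solvable [2]. Wasif Ahamed et al. [3] added damping and periodic forcing. They found numerically that an interior crisis produces extreme events (EEs), and trained a neural network to predict the next sample of the signal. Following common practice [4], a velocity peak is called extreme if it exceeds

$$H_s=\text{mean of the peaks}+N\times\text{their standard deviation}.$$

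We call $N$ the order of the event. Reference [3] uses $N=4$. A recent sequel [5] on coupled Higgs oscillators reaches $N=6$ and $8$ numerically, relates the peak velocity to the position-dependent mass, and fits the tail of the distribution. Precursors of EEs in other fast–slow systems are studied in [6]. To our knowledge, there is no earlier proof of chaos or of EEs for the Higgs oscillator, and no derivation of its peak distribution.

Several established ideas enter our analysis. Eilenberger and Schmidt [7] described strongly driven Duffing oscillators by adiabatic motion interrupted by kicks. Changes of the action at a separatrix were analysed in [8]. Counting oscillations in place of time is familiar from superquadratic potentials [9]. Our orbit construction follows the anti-integrable method [10], and limit theorems based on strongly stretched phases are known for the standard map [11]. The autonomous form of the Emden–Fowler equation is classical [12].

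We use these ideas to prove four theorems. Theorem 1 gives chaotic orbits with prescribed peak sequences, and hence EEs of every order. Theorem 2 identifies the limiting statistics of typical orbits. Theorem 3 computes the tail and recurrence of EEs for strong damping. Theorem 4 determines the forecast horizon. All four concern large $f$. They do not certify the crisis reported in [3] at $f=4.88463$.

Section II rescales the equation, and Section III analyses the motion between force reversals. Sections IV, V and VI treat the mechanism, the statistics and forecasting. Section VII concludes.

## II. ONE-DIMENSIONAL HIGGS OSCILLATOR

We study

$$\ddot x-\frac{2\kappa x}{1+\kappa x^2}\dot x^2+\omega_0^2(1+\kappa x^2)^2x+\alpha\dot x=f\cos\omega t,\tag{1}$$

with all parameters positive and $y=\dot x$. The force reverses at $t_n=(n-\frac12)\pi/\omega$. Let $Y_n$ be the maximum of $|y|$ on the half-cycle $[t_n,t_{n+1}]$. Put

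$$r=(\sqrt\kappa f\omega)^{1/3},\quad \delta=\frac\omega r,\quad \epsilon=\frac{\omega_0}r,\quad a=\frac\alpha\omega,\quad q=e^{-\pi a},\quad L=\delta^{-7/5}.$$

As $f\to\infty$ with the other parameters fixed, $\delta,\epsilon\to0$ and $L\propto f^{7/15}$. Below, $C$ denotes positive constants, and $\asymp$ means equality up to bounded positive factors.

On half-cycle $n$, set $\sqrt\kappa\,x=(-1)^n\cot\phi$ and $s=r(t-t_n)$. Then (1) becomes

$$\phi''+a\delta\phi'=\frac{\epsilon^2\cos\phi}{\sin^3\phi}-\lambda(s)\sin^2\phi,\qquad \lambda=\frac{\sin\delta s}{\delta}.\tag{2}$$

Write $p=\phi'$, and let $z_n=(\phi,p)$ at $s=0$. The half-period map $\mathcal P:z_n\mapsto z_{n+1}$ does not depend on $n$. Define

$$\Omega^2=p^2+\frac{\epsilon^2}{\sin^2\phi},\qquad W(\phi)=\int_0^\phi\sin^2\psi\,d\psi,\qquad E=\frac{\Omega^2}2+\lambda W.$$

Then $E'=\lambda'W-a\delta p^2$. Also $|\Omega'|\le|\lambda|+a\delta\Omega$, so solutions exist for all time. The velocity satisfies

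$$|y|=\frac{r\,|p|(\Omega^2-p^2)}{\sqrt\kappa\,\epsilon^2}\le\frac{2r\,\Omega^3}{3\sqrt{3\kappa}\,\epsilon^2},\tag{3}$$

with equality when $|p|=\Omega/\sqrt3$.

Let $R(\phi,p)=(\pi-\phi,p)$. A half-cycle read backwards, $s\mapsto\phi(\pi/\delta-s)$, solves (2) with $a$ replaced by $-a$ and initial state $Rz_{n+1}$.

The case $\epsilon=0$ will always mean elastic reflection at the walls $\phi=0,\pi$. The limit equation is therefore

$$\phi''=-s\sin^2\phi,\qquad 0\le\phi\le\pi.\tag{4}$$

Its phase space $M$ is the strip with $p$ and $-p$ identified on each wall, which is topologically a plane. Unfolding the reflections gives the $C^1$ equation $\phi''=-s\sin\phi\,|\sin\phi|$. Hence the flow is well defined and preserves area. Apart from the rest points $o_0=(0,0)$ and $o_\pi=(\pi,0)$, orbits meet the walls with nonzero speed.

## III. HIGGS OSCILLATOR WITH DAMPING AND STRONG DRIVING

### A. A single oscillation

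Our rescalings lead to equations of the form

$$\xi''+h\xi'=\epsilon^2S_\xi/S^3-\Lambda(\sigma)S^2,\qquad S=\sin(\sqrt\nu\,\xi)/\sqrt\nu,\tag{5}$$

in a time $\sigma$. An *apex* is a local maximum of $\xi$ with $\xi''<0$.

**Lemma 1.** *Let $h,\nu,\Lambda$ depend holomorphically on parameters, and $\Lambda$ also on $\sigma$. Fix a finite piece of a real solution with $\epsilon=0$ whose ends are off the walls. There is a complex neighbourhood of its initial data and parameters, independent of small $\epsilon\ge0$, on which the final state and $\int\xi'^2d\sigma$ are holomorphic and converge uniformly as $\epsilon\to0$. The same holds for the time and position of an apex.*

*Proof.* Away from the walls this is ordinary analytic dependence. Near $\xi=0$, put $w=S\xi'$ and $\Omega^2=\xi'^2+\epsilon^2/S^2$. Then

$$S=\frac{\sqrt{w^2+\epsilon^2}}\Omega,\qquad \xi'^2=\frac{\Omega^2w^2}{w^2+\epsilon^2},$$

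$$w'=\Omega^2\sqrt{1-\nu S^2}-\Lambda S^3-hw,\qquad \Omega\Omega'=-h\xi'^2-\Lambda Sw.$$

On a short interval $|w|\le w_0$, $w'$ is close to the squared impact speed. Take $w$ as a real independent variable. The equations for $(\Omega,\sigma,\int\xi'^2)$ have right-hand sides that are holomorphic in the unknowns and parameters, and bounded uniformly in $w$ and $\epsilon$. As $\epsilon\to0$, they converge uniformly outside every neighbourhood of $w=0$. Picard iteration gives holomorphy, and Gronwall's inequality gives convergence. The other wall is treated by symmetry. ∎

On $M\setminus\{o_0,o_\pi\}$ we use as charts the values $(\phi,p)$ at any time when the orbit of (4) is off the walls. By Lemma 1 they form an analytic atlas, in which $R$ is analytic.

The *action* $I$ is the area of the region below the current energy, with the force frozen. For an oscillating orbit, $I=\oint\xi'^2d\sigma$. Let $T$ be the frozen period.

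**Lemma 2.** *In (5), take $\Lambda=\cos\beta\sigma+\eta\,\beta^{-1}\sin\beta\sigma$ and $h=a\beta$. Start at an apex $\xi_0$ at $\sigma=0$. Let $(\xi_0,\nu)$ range over a compact set on which $\xi_0>0$, $\nu\ge0$ and $\sqrt\nu\,\xi_0<\pi$. The time and action of the next apex satisfy*

$$\hat\sigma=T+O(|\eta|+|\beta|),\qquad \hat Ie^{h\hat\sigma}=I\,[1+O(|\eta|^2+|\beta|^2)].$$

*These estimates hold on a complex neighbourhood of that set, uniformly for small complex $\eta,\beta$ and small $\epsilon\ge0$.*

*Proof.* By Lemma 1 all these quantities are holomorphic and uniformly bounded. By Cauchy's estimates, it suffices to identify the linear Taylor terms at real points. With $\mathcal W=\int_0^\xi S^2$, and $\langle\cdot\rangle$ the frozen time average,

$$I'=T\,[\Lambda'(\mathcal W-\langle\mathcal W\rangle)-h\xi'^2].$$

To first order $\Lambda'=\eta$. Over a frozen period, the two terms integrate to $0$ and $-hTI$. ∎

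For $\nu=\epsilon=0$, direct integration gives

$$\text{energy}=cI^{6/5},\qquad T^{-1}=\tfrac65cI^{1/5},\qquad c=\tfrac13\left[(\tfrac23)^{3/2}B(\tfrac13,\tfrac32)\right]^{-6/5},\tag{6}$$

where $B$ is the beta function.

### B. The action after a force reversal

Along (4), for $s>0$, $E$ is nondecreasing and $E/s$ is nonincreasing. The energy deficit below the top of the potential is

$$D=\pi s/2-E,\qquad D'=W(\pi-\phi)\ge0.$$

Define the *release time* $s_*$ by $s_*D(s_*)=1$. It is infinite exactly on the set $\Gamma\ni o_\pi$ of initial states for which $D$ never becomes positive. Put $c_*=2\int_0^\pi\sqrt{2W}\,d\phi$. The action at $D=0$ is $c_*\sqrt s$.

**Lemma 3.** *For (4), the limit $J(z)=\lim_{s\to\infty}I(s)$ exists and is a continuous map $M\to[0,\infty]$. It vanishes only at $o_0$. It is infinite exactly on $\Gamma$, which has zero area. The set $\{J<\infty\}$ is connected, and $\{J\le b\}$ is compact with area $b$.*

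*Proof.* Once $D>0$, the orbit stays below the nonincreasing amplitude $\Phi<\pi$ defined by $W(\Phi)=E/s$. Scale $\phi$ by $\Phi$ and time by $(s\Phi)^{-1/2}$. This gives Lemma 2 with $\epsilon=\beta=0$, $\xi_0=1$, $\nu=\Phi^2$ and

$$\eta=(s^3\Phi)^{-1/2}\asymp s^{-7/5}I^{-1/5}.$$

Suppose that $\Phi\le\Phi_0<\pi$ and $\eta$ is small. Up to the first apex, $I$ changes by a factor $1+O(\eta)$. Each later oscillation multiplies $I$ by $1+O(\eta^2)$ and increases $\ln s$ by an amount $\asymp\eta$. So it increases $s^{7/5}I^{1/5}$ by an amount $\asymp1$. The errors are therefore summable, and

$$J=I(s)\,[1+O(\eta)],\tag{7}$$

with constants depending only on $\Phi_0$.

If $z\notin\Gamma\cup\{o_0\}$, then $s\Phi^3\asymp E$ is eventually bounded below. Thus $\eta\to0$ and $0<J<\infty$. On $\Gamma$ we have $I\ge c_*\sqrt s$. Points of $\Gamma$ with $|p|\le P$ lie at time $s$ in $\{-P^2/2\le D\le0\}$, whose area is

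$$2\int_0^\pi\big(\sqrt{2sW+P^2}-\sqrt{2sW}\big)\,d\phi\to0.$$

Hence $\Gamma$ has zero area.

Fix $b>\vartheta>0$. By (7), an orbit with $I=b$ at any sufficiently late time has $|J-b|<\vartheta$. The intermediate value theorem gives, for large $s$,

$$\{J\le b-\vartheta\}\subset\{I(s)<b\}\subset\{I(s)\le b\}\subset\{J<b+\vartheta\}.$$

The middle sets are an open and a closed disc of area $b$ containing $o_0$. The remaining assertions follow. ∎

### C. Time series and peak heights

We now follow (2) through the many oscillations of a half-cycle. For either sign of $a$, put

$$U_a(\tau)=\tfrac65c\int_0^\tau(\sin\psi)^{2/5}e^{-a\psi/5}d\psi.$$

Fix $z^0$ off the walls with $0<J(z^0)<\infty$. Number the apexes of nearby orbits, starting from a sufficiently late apex of the limit orbit. If apex $k$ has time $s_k$ and action $I_k$, set

$$J_k=I_ke^{a\delta s_k},\qquad G_k=J_k^{1/5}U_a(\delta s_k).$$

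**Lemma 4.** *For large $f$ and $k\le LJ(z^0)^{1/5}U_a(1.9)$, these functions are holomorphic on a fixed complex ball about $z^0$. As $f,k\to\infty$ in this range,*

$$J_k\to J,\qquad G_k-k/L\to0\tag{8}$$

*uniformly, and hence with derivatives on a smaller ball. At real points,*

$$|d\phi\wedge dp|=(1+o(1))\,L\,|dJ_k\wedge dG_k|.\tag{9}$$

*Proof.* At an apex, scale $\phi$ by $\lambda^{-1/5}$ and time by $\lambda^{-2/5}$. This preserves $I$ and $\epsilon$, and gives Lemma 2 with $\nu=\lambda^{-2/5}$, $\eta=\lambda'\lambda^{-7/5}$ and $\beta=\delta\nu$.

Use the clock $\zeta=LU_a(\delta s)$, read as $\frac67cs^{7/5}$ when $\delta=0$. The function $U_a^{5/7}$ is conformal near $[0,2]$. Hence a narrow sector $|\arg\zeta|<\vartheta$, $|\zeta|\le LU_a(2)$ corresponds to values of $\delta s$ near $[0,2]$. In this sector $\eta,\beta=O(|\zeta|^{-1})$ and $\nu=O(|\zeta|^{-2/7})$. While $\zeta_k$ is large and in the sector, and $J_k$ lies in a small disc about $J(z^0)$, Lemma 2 and (6) give

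$$J_{k+1}=J_k[1+O(|\zeta_k|^{-2})],\qquad \zeta_{k+1}-\zeta_k=J_k^{-1/5}[1+O(|\zeta_k|^{-2/7})+o(1)].\tag{10}$$

Here $o(1)$ is uniform as $\epsilon\to0$.

Choose the disc small, then the starting apex late, and then the ball small. Lemma 1 places the starting values in the disc and the sector. The increments of $\zeta_k$ are close to the positive number $J(z^0)^{-1/5}$. Thus $\zeta_k$ stays in the sector, and $|\zeta_k|\asymp|\zeta_0|+k$. The total change of $J_k$ is $O(|\zeta_0|^{-1})$, so $J_k$ stays in the disc. By induction, (10) holds throughout the stated range.

In particular, $J_l-J_k=O(1/k)$ for $l>k$. For fixed $k$, Lemma 1 shows that $J_k$ tends to its value for (4), which is $J+O(1/k)$. This proves the first limit in (8). Summing the increments of $\zeta_k$ proves the second.

The flow preserves the volume $e^{a\delta s}d\phi\,dp\,ds$. Its flux through $s=0$ is $d\phi\,dp$. Its flux through the apex section is

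$$e^{a\delta s}|dE\wedge ds|=\frac{|dJ_k\wedge ds|}{\lambda^{-2/5}T}=(1+o(1))J_k^{1/5}|dJ_k\wedge d\zeta_k|.$$

Equating the fluxes gives (9). ∎

The same proof applies to (4) in any chart, so $J$ is analytic where $0<J<\infty$. It has no critical point there. At such a point, Cauchy's estimates would give $dJ_k=O(1/k)$ and $d\zeta_k=o(k)$, contradicting the flux identity.

Thus $J$ is a proper submersion of the connected set $\{0<J<\infty\}$ onto $(0,\infty)$. By Ehresmann's fibration theorem each level is a single closed curve. Consequently, **each set $\{J\le b\}$ is a closed disc**.

Lemma 4 also determines the peaks. With $\tau=\delta s$, it gives

$$\delta^{2/5}E\to cJ^{6/5}(e^{-3a\tau}\sin\tau)^{2/5}$$

uniformly on $[0,\pi/2]$. On $[\pi/2,\pi]$ the energy decreases, since $\lambda'\le0$. Throughout the half-cycle, $\Omega^2\le2E$. Each rebound attains equality in (3) at $|w|=\epsilon/\sqrt2$, where $\Omega^2=2E(1+o(1))$. Therefore

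$$Y_n/Y_*\to J(z_n)^{9/5},\tag{11}$$

locally uniformly off the walls and $\Gamma$, where

$$Y_*=2\left(\frac{2c}3\right)^{3/2}\frac{\kappa^{1/10}f^{6/5}\omega^{3/5}}{\omega_0^2}\,(e^{-3a\tau_a}\sin\tau_a)^{3/5},\qquad \cot\tau_a=3a.$$

The envelope has a unique maximum, so the peak occurs at $t_n+\tau_a/\omega+o(1)$.

## IV. STROBOSCOPIC MAP AND THE MECHANISM OF EXTREME EVENTS

### A. Delayed release

**Lemma 5.** *Uniformly over released orbits, $J/\sqrt{s_*}\to c_*$ as $s_*\to\infty$.*

*Proof.* Put $\chi=\pi-\phi$. Then $\chi''=s\sin^2\chi$ and $\chi'^2=2[sW(\chi)-D]$. Fix a small $\vartheta>0$, and consider times in $[s_*,2s_*]$ at which $D\le\vartheta s_*$.

Each complete visit to $\chi\ge\pi/2$ lasts a time $\asymp s_*^{-1/2}$ and raises $D$ by an amount $\asymp s_*^{-1/2}$. During a stay in $\chi<\pi/2$, we have $\chi''\asymp s_*\chi^2$ and $\chi^3\ge D/(Cs_*)$. Integrating from the minimum of $\chi$ bounds the length of the stay by

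$$C(s_*\min\chi)^{-1/2}\le Cs_*^{-1/3}D^{-1/6},$$

with $D$ evaluated at its start. The initial stay is $O(s_*^{-1/6})$, and the stay after $j\ge1$ complete visits is $O(s_*^{-1/4}j^{-1/6})$.

Summing over $j\le C\vartheta s_*^{3/2}$ shows that $D$ reaches $\vartheta s_*$ by time $s_*(1+C\vartheta^{5/6})$. At that time (7) applies with $\eta\to0$, and $I/\sqrt{s_*}$ is arbitrarily close to $c_*$ if $\vartheta$ is small. ∎

By (11), a long delay $s_*$ produces a peak proportional to $s_*^{9/10}$. Conversely, $J$ is bounded on each compact set $\{s_*\le\text{const}\}$. In the limit, therefore, very high peaks arise exactly from long delays.

### B. The half-period map

Call $J_-=J\circ R$ the incoming action, and write $C_u=\{J_-=u\}$. A point off the walls is *regular* if $J_-$ and $J$ are finite there and $dJ_-\wedge dJ\ne0$. Near such a point we use the coordinates $(u,v)=(J_-,J)$ and write $d\phi\,dp=g\,du\,dv$. Put $J_c=J(\pi/2,0)$, which is finite because $D$ becomes positive at once on that orbit.

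**Lemma 6.** *Every $C_u$ meets $\Gamma$. Almost every point is regular. Almost every pair $(u,v)\in(J_c,\infty)^2$ is attained at a regular point.*

*Proof.* If $C_u$ missed $\Gamma$, it would lie in a disc $\{J\le b\}$. So would the region it encloses. That region contains $o_\pi\in\Gamma$, a contradiction.

The form $dJ_-\wedge dJ$ is analytic where both actions are finite and positive. If it vanished on a set of positive area, it would vanish on a component of this domain. By continuity, $J$ would then have a constant finite value on an entire curve $C_u$. This was just excluded.

For $u,v>J_c$, the discs $\{J_-\le u\}$ and $\{J\le v\}$ share the point $(\pi/2,0)$. Only the first contains $o_\pi$, and only the second contains $o_0$. Their boundaries therefore meet. Critical values form a null set by Sard's theorem, and so do the values taken on the walls. ∎

A *regular chain* is a sequence of regular points with $J_-(z^0_{n+1})=qJ(z^0_n)$. Put $b_m=[m/(LU_a(\pi))]^5$.

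**Lemma 7.** *Let $z=(u,v)$ and $z'=(u',v')$ lie in small fixed neighbourhoods of two consecutive points of a regular chain, and let $f$ be large.*

*(a) $\mathcal Pz=z'$ if and only if, for some integer $m$, which is then unique,*

$$v=b_m+e_m(z,z'),\qquad u'=qb_m+e'_m(z,z').\tag{12}$$

*Here $b_m$ ranges over a fixed interval about the reference value of $v$, and $e_m,e_m'\to0$ in $C^1$, uniformly in $m$.*

*(b) A tangent vector with $|du|\le|dv|$ is mapped to one with $|du'|\le|dv'|$, and*

$$|dv|=(1+o(1))\,g(z')\,(b_{m+1}-b_m)\,|dv'|.\tag{13}$$

*Proof.* Fix an index $k=k(f)$ whose apex lies near the middle of the half-cycle. Apply Lemma 4 also to the backward orbit, with data $Rz'$ and damping $-a$, and mark its quantities by tildes. Then $\mathcal Pz=z'$ exactly when $I_k=\tilde I_l$ and $\delta(s_k+\tilde s_l)=\pi$ for some $l$. This $l$ is unique because $\tilde s_l$ increases. Since

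$$U_a(\tau)+q^{1/5}U_{-a}(\pi-\tau)=U_a(\pi),$$

the two conditions are equivalent to

$$\tilde J_l=qJ_k,\qquad G_k+\tilde G_l=J_k^{1/5}U_a(\pi).\tag{14}$$

Now (8) gives (a) with $m=k+l$.

For (b), differentiate (14) along the given vector:

$$d\tilde J_l=(q+o(1))\,dv,\qquad d\tilde G_l=\left[\tfrac15v^{-4/5}U_a(\pi)+o(1)\right]dv.$$

The coordinates $(\tilde J_l,v')$ are $C^1$-close to $(u',v')$. In them, (8) and (9) give

$$d\tilde G_l=o(1)\,d\tilde J_l\pm(1+o(1))\,g(z')L^{-1}dv'.$$

Since $b_{m+1}-b_m\sim5v^{4/5}/(LU_a(\pi))$, we obtain (13). It also follows that $du'=o(|dv'|)$. ∎

### C. Chaos with prescribed extreme events

**Theorem 1.** *Fix any $\kappa,\omega_0,\alpha,\omega>0$, heights $A_1,\dots,A_\ell>(J_c/q)^{9/5}$, and a tolerance $\vartheta>0$. For every sufficiently large $f$, each sequence $(i_n)\in\{1,\dots,\ell\}^{\mathbb Z}$ is realized by a solution of (1) with*

$$|Y_n/Y_*-A_{i_n}|<\vartheta\qquad\text{for all }n\in\mathbb Z.$$

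*These solutions lie in a compact invariant set on which the period map is conjugate to a full shift with at least $Cf^{14/15}$ symbols. In particular, its topological entropy is at least $\frac{14}{15}\ln f-O(1)$.*

*Proof.* By Lemma 6, choose distinct numbers $v_i^{\rm even},v_i^{\rm odd}$ close to $A_i^{5/9}$ such that all pairs $(qv_i^{\rm even},v_j^{\rm odd})$ and $(qv_i^{\rm odd},v_j^{\rm even})$ are attained at regular points. Fix one point for each pair. Surround these finitely many points by coordinate boxes of small radius $\rho$. Every sequence $(i_n)$ then determines a regular chain.

For each $n$, choose $b_{m_n}$ within $\rho/2$ of the selected value of $v$. There are $\asymp L$ choices. For large $f$, equations (12), taken for all $n$, define a contraction of the product of the boxes in the supremum norm. Its fixed point is an orbit, and (11) gives the peak heights.

Each equation involves only neighbouring indices, so the orbit depends continuously on $(i_n,m_n)_n$ in the product topology. The orbit also determines these symbols. This gives a conjugacy, with $\asymp L^2$ symbols per period. ∎

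These orbits contain EEs of any order $N$, with $H_s$ computed from all local maxima of $|y|$ as in [3]. Take $A_2=4\sqrt{1+N^2}\,A_1$ and $\vartheta<A_1/2$. By analyticity and compactness, the number of local maxima per half-cycle is bounded on the invariant set, and it is at least one. If the symbol $2$ is sufficiently sparse, the root mean square of all peaks is at most $2A_1Y_*$. The Cauchy–Schwarz inequality gives $H_s\le A_2Y_*/2$. Every symbol $2$ is then an EE, and its timing is otherwise arbitrary.

## V. STATISTICAL CHARACTERIZATION

### A. Random initial conditions

Theorem 1 concerns special orbits, so we now consider typical ones. Let $Q_u$ be the measure on $C_u$ obtained by disintegrating area with respect to $J_-$. Its mass is one because $\{J_-\le u\}$ has area $u$. Near regular points it equals $g\,dv$.

**Theorem 2.** *Fix any $\kappa,\omega_0,\alpha,\omega>0$, and let $z_1$ have a probability density independent of $f$. Let $(Z_j)$ be the Markov chain with the same initial law in which $Z_{j+1}$ has conditional law $Q_{qJ(Z_j)}$. For each $n$, as $f\to\infty$,*

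$$(z_j,\;Y_j/Y_*)_{j\le n}\ \longrightarrow\ (Z_j,\;J(Z_j)^{9/5})_{j\le n}$$

*in distribution. If $n>N^2+1$, the probability that the record $Y_1,\dots,Y_n$ contains an EE of order $N$ has a positive lower limit.*

*Proof.* The map $J$ carries area to Lebesgue measure. By induction every $Z_j$ has a density, so the chain is almost surely regular. It therefore suffices to use continuous test functions $F$ supported near one regular chain. By $L^1$ approximation, we may take the initial density $\varrho$ to be continuous.

Given $u_1$, $v_n$ and $m_1,\dots,m_{n-1}$, the contraction (12) determines a unique orbit segment. Varying $v_n$ at fixed $u_1$ and applying (13) repeatedly gives

$$\left|\frac{\partial v_1}{\partial v_n}\right|=(1+o(1))\prod_{j<n}g(z_{j+1})(b_{m_j+1}-b_{m_j}).$$

Hence

$$\mathbb EF=\sum_{m_1,\dots,m_{n-1}}\int F\,\varrho(z_1)g(z_1)\left|\frac{\partial v_1}{\partial v_n}\right|du_1\,dv_n$$

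is asymptotically a Riemann sum. Its limit is

$$\int F\,\varrho(z_1)\prod_{j\le n}g(z_j)\;du_1\,dv_1\cdots dv_n,\qquad u_{j+1}=qv_j.$$

This is the expectation for the Markov chain. Equation (11) supplies the peaks.

Given the past, $J(Z_n)$ is almost surely finite. Its support is unbounded, because $J$ is continuous and $C_u$ meets $\Gamma$. When one entry of a record of length $n$ tends to infinity, its distance from the mean tends to $\sqrt{n-1}$ standard deviations. Thus the open event in question has positive probability under the limit law. ∎

### B. Distribution of the delay

Strong damping makes the incoming action small, and the delay then has a scaling limit. Put $\rho_+=(7+\sqrt{97})/2$.

**Lemma 8.** *If $Z$ has law $Q_u$ and $u\to0$, then $u^{1/14}J(Z)/c_*\to\Sigma^{1/2}$ in distribution. The random variable $\Sigma$ is bounded away from zero, and $\mathbb P(\Sigma>\sigma)\sim C\sigma^{-\rho_+}$.*

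*Proof. Scaling.* Put $\chi=\pi-\phi=\mu\xi$ and $s=\mu^{-1/3}\sigma$, with $\mu=u^{3/7}$. Areas are divided by $u$, and (4) becomes $\xi''=\sigma S^2$ with $\nu=\mu^2$. At $\mu=0$, unfolding gives the Emden–Fowler equation

$$\xi''=\sigma\xi|\xi|,\tag{15}$$

whose solutions we identify up to sign.

The proofs of Lemmas 3 and 4 apply to the incoming action for $0\le\mu\le1$, with $\nu$ multiplied by $\mu^2$. So the rescaled $J_-$ converges, with derivatives off the wall, to the incoming action of (15). The unit level curve $\mathcal C$ of that action carries a probability measure with positive continuous density. The rescaled $Q_u$ converge to it locally, and hence weakly, since all masses equal one. Define $\Sigma$ as the forward blow-up time of (15) with data drawn from this measure.

*Exceptional orbit.* The symmetry $\xi(\sigma)\mapsto k^3\xi(k\sigma)$ multiplies the action by $k^7$. Thus $\mathcal C$ crosses each scaling orbit once, transversally.

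A nonzero solution with $\xi\xi'\ge0$ at some $\sigma\ge0$ blows up in finite time. This property is open, and the blow-up time is continuous. Any other nonzero solution has, up to sign, $\xi>0>\xi'$ and $\xi,\xi'\to0$.

There is exactly one such solution with $\xi(0)=1$. It exists because the slopes leading to $+\infty$ and to $-\infty$ form disjoint nonempty open sets. It is unique because the difference of two, ordered by slope, would be convex and increasing. Hence $\Sigma=\infty$ at exactly one point of $\mathcal C$.

For a decaying solution,

$$\tfrac12\xi'^2=\int_\sigma^\infty t\,\xi^2|\xi'|\,dt\ge\tfrac13\sigma\xi^3.$$

Integration gives $\xi=O(\sigma^{-3})$, and then (15) gives $\xi'=O(\sigma^{-4})$.

*Tail.* In the time $\ln\sigma$, the variable $X=\sigma^3\xi$ obeys

$$\ddot X-7\dot X+12X=X|X|.$$

The function $\frac12\dot X^2+6X^2-\frac13|X|^3$ has derivative $7\dot X^2$. A decaying solution has bounded $(X,\dot X)$, so it tends to an equilibrium. The origin is a source, so the limit is one of the saddles $X=\pm12$. Their unstable eigenvalue is $\rho_+$. The monotone function prevents an unstable branch from returning to either saddle, so these branches blow up.

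Scaling acts as time translation in this autonomous system. Therefore $\mathcal C$, followed to $\sigma=1$, crosses the stable manifold transversally. Let $\psi$ be a coordinate on $\mathcal C$ vanishing at the exceptional point. A smooth planar flow is $C^1$-linearizable near a hyperbolic saddle [13]. Hence

$$\ln\Sigma=-\rho_+^{-1}\ln|\psi|+\text{const}_\pm+o(1)\qquad(\psi\to0^\pm).$$

This gives the tail. Compactness of $\mathcal C$ gives the lower bound on $\Sigma$.

*Release.* Take data converging to a point of $\mathcal C$ with $\Sigma<\infty$. Until the limit solution reaches a large fixed value $K$, we have $D=O(\mu^{8/3})\ll1/s$. After that, $\chi''\asymp s\chi^2$ brings $\chi$ to $\pi/2$ in a scaled time $O(K^{-1/2})$. The stretch $[\pi/4,\pi/2]$ is crossed at speed $O(\sqrt s)$, which adds at least $s^{-1/2}/C\gg1/s$ to $D$. Letting $K\to\infty$ gives $\mu^{1/3}s_*\to\Sigma$. Lemma 5 finishes the proof. ∎

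### C. Tail and recurrence of extreme events

**Theorem 3.** *Let $\bar J=c_*^{14/15}q^{-1/15}$, and let $z_1$ be uniform on the disc $\{J\le\bar J\}$. Let first $f\to\infty$ and then $\alpha/\omega\to\infty$. The sequence $Y_n/(Y_*\bar J^{9/5})$ converges in finite-dimensional distributions to the process*

$$\mathcal Y_{n+1}=\mathcal Y_n^{-1/14}\,\Sigma_{n+1}^{9/10},\tag{16}$$

*where the $\Sigma_n$ are independent copies of $\Sigma$. This process has the following properties.*

*(i) Its unique stationary law has the tail*

$$\bar F(H):=\mathbb P(\mathcal Y>H)\sim CH^{-\gamma},\qquad \gamma=\tfrac59\,(7+\sqrt{97}).$$

*(ii) For every $N$, the fraction of EEs of order $N$ in $\mathcal Y_1,\dots,\mathcal Y_n$ converges almost surely to a constant $p_N>0$. Moreover, $p_N\sim CN^{-\gamma}$ as $N\to\infty$.*

*(iii) As $H\to\infty$, the times at which $\mathcal Y_n>H$, multiplied by $\bar F(H)$, converge to a Poisson process of unit rate.*

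*Proof.* The ratio $J(Z_1)/\bar J$ is uniform on $(0,1)$. Also $q\bar J\to0$ and $\bar J=c_*(q\bar J)^{-1/14}$. Theorem 2 and Lemma 8 now give (16) by induction.

In logarithms, (16) is a contracting linear recursion. Its stationary solution is

$$\mathcal Y_n=V_n\Sigma_n^{9/10},\qquad V_n=\prod_{j\ge1}\Sigma_{n-j}^{(9/10)(-1/14)^j}.$$

It is ergodic, and the ratio of any other solution to it tends to one geometrically.

(i) We have $\gamma=10\rho_+/9$. In $V_n^\gamma$, the factors with odd $j$ have a bounded product, because $\Sigma$ is bounded below. By Jensen's inequality, a factor with even $j$ has mean at most $(\mathbb E\Sigma)^{\rho_+14^{-j}}$. Hence $\mathbb EV_n^\gamma<\infty$. Conditioning on $V_n$ and using dominated convergence gives

$$\bar F(H)\sim\mathbb EV_n^\gamma\;\mathbb P(\Sigma^{9/10}>H).$$

(ii) Since $\gamma>2$, the empirical mean, standard deviation and distribution function converge almost surely. By Lévy's criterion [14], a convergent sum of independent variables has no atoms if the product of their largest atom masses is zero. This applies to $\ln\mathcal Y$, because $\Sigma$ is not constant. Thus $p_N=\bar F(\mathbb E\mathcal Y+N\,\mathrm{sd}\,\mathcal Y)$, and (i) gives the rest.

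(iii) We use the Poisson limit theorem for adapted events [15]. It requires that, for each $t$, their conditional probabilities up to index $t/\bar F(H)$ have sum tending to $t$ and maximum tending to zero, in probability. Integrability of $V_n^\gamma$ gives $\max V_n/H\to0$ over this range. The conditional probabilities are therefore uniformly asymptotic to $\bar F(H)V_n^\gamma/\mathbb EV_n^\gamma$. Their maximum tends to zero, and their sum tends to $t$ by the ergodic theorem. ∎

In particular, the intervals between high events are asymptotically exponential in this regime. This is the form fitted to the data in [3].

## VI. FORECASTING EXTREME EVENTS

The network in [3] is trained to return one sample from the preceding twenty. Equation (11) predicts the largest peak of an entire half-cycle from the state at its start, using a single function $J$ that contains no parameters.

**Theorem 4.** *Assume the setting of Theorem 2.*

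*(a) The forecast $\hat Y_n=Y_*J(z_n)^{9/5}$, issued at $t_n$, satisfies $\hat Y_n/Y_n\to1$ in probability. Its lead time tends to $\omega^{-1}\operatorname{arccot}(3\alpha/\omega)$ and spans order $f^{7/15}$ oscillations.*

*(b) Fix a rectangular grid in $(\phi,p)$, however fine. Let $\hat Y_{n+1}$ be any function of $f$ and of the cells containing $z_1,\dots,z_n$. Then*

$$\limsup_{f\to\infty}\mathbb P\big(|\hat Y_{n+1}-Y_{n+1}|\le\vartheta Y_*\big)\le\Delta(\vartheta),$$

*where $\Delta$ depends on neither the grid nor the forecast, and $\Delta(\vartheta)\to0$ as $\vartheta\to0$.*

*Proof.* Part (a) follows from Theorem 2, equation (11) with its peak time, and (8). For (b), put

$$\Delta(\vartheta)=\mathbb E\,\sup_H Q_{qJ(Z_n)}\big(|J^{9/5}-H|\le\vartheta\big).$$

At an arbitrarily small cost in probability, keep only finitely many cell sequences. Along a subsequence realizing the upper limit, we may assume that their forecasts, divided by $Y_*$, converge in the extended real line. Cell boundaries have probability zero for the limit chain. Theorem 2 and the Markov property then give the bound.

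For almost every $u$, $Q_u$-almost every point is regular, so the law of $J$ under $Q_u$ has no atoms. Dominated convergence gives $\Delta(\vartheta)\to0$. ∎

Since $J$ is continuous, any given accuracy in (a) needs only a resolution of $z_n$ that is independent of $f$. By (b), no such resolution suffices one reversal earlier.

## VII. CONCLUSION

We have proved that the damped Higgs oscillator is chaotic and has extreme events of any prescribed order under sufficiently strong driving. This holds for all positive values of the other parameters, including those used in [3]. The events come from delayed release after a force reversal, and they can be forecast from the state at that reversal. Typical peak sequences have a Markov limit, whose strong-damping form has an exact tail exponent and Poisson recurrence.

We have not estimated how large $f$ must be. The statistical theorems take $f\to\infty$ before the record length grows, so the infinite-time statistics of typical orbits at fixed $f$ remain open.
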